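\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Nv}{Nv}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title[Characters without zeros on a Carter subgroup]
{On irreducible characters without zeros on a Carter subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zeros of characters, Carter subgroups, head characters,
self-normalizing Sylow subgroups}
\subjclass[2020]{Primary 20C15, 20D10, 20D20.}

\begin{abstract}
A finite solvable group with Carter subgroup~$C$ has a canonical set of
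$|C:C'|$ irreducible characters, the head characters of Isaacs. Navarro has
asked whether they can be recognized by having no zero on~$C$. We show that
they cannot, even if $C$ is a self-normalizing Sylow $p$-subgroup.

In this situation, having no zero on~$C$ does characterize the characters of
$p'$-degree if $G/O_{p',p}(G)$ has cyclic Sylow $p$-subgroups. For every prime
$p$ and every non-cyclic $p$-group~$E$, we construct counterexamples in which
these Sylow subgroups are isomorphic to~$E$. They have Fitting length~$3$,
which is the least possible, and they have odd order if $p$ is odd.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $G$ be a finite solvable group and let $C$ be a Carter subgroup of~$G$,
that is, a self-normalizing nilpotent subgroup. In~\cite{Isa22}, Isaacs
singled out $|C:C'|$ irreducible characters of~$G$, which he called head
characters. Their definition involves series of subgroups of~$G$, and one
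would like to describe them by their values. For any subgroup $U \leq G$, put
$$\Nv(G,U) := \{ \chi \in \Irr(G) \mid \chi(x) \neq 0 \text{ for all } x \in U \}.$$
Among the problems of Navarro on zeros and natural correspondences
(see \cite[Section~$6$]{Nav23}) is the question whether $\Nv(G,C)$ is the set
of head characters, and in particular whether $|\Nv(G,C)| = |C:C'|$. This
article answers both parts in the negative. Our notation is listed in
Section~\ref{sec:Glossary}.

We work in the case where $C = P$ is a self-normalizing Sylow $p$-subgroup.
Then the set $\Irr_{p'}(G)$ of irreducible characters of degree prime to~$p$
has $|P:P'|$ elements by Wolf's theorem~\cite{Wol78}; a natural bijection with
$\Irr(P/P')$ is given in~\cite{Nav03}. A standard congruence shows that
$\Irr_{p'}(G) \subseteq \Nv(G,P)$. What has to be decided is thus whether this
inclusion can be proper. Our first result restricts the groups for which this
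can happen. It does not require~$G$ to be solvable.

\begin{thm}\label{MainI}
Let $G$ be a finite group with a self-normalizing Sylow $p$-subgroup~$P$.
If the Sylow $p$-subgroups of $G/O_{p',p}(G)$ are cyclic (possibly trivial),
then $\Nv(G,P) = \Irr_{p'}(G)$. \hfill$\square$
\end{thm}

This is proved in Section~\ref{sec:Analysis}; see
Proposition~\ref{CyclicProp}. Our main result states that every $p$-group not
excluded by Theorem~\ref{MainI} occurs in a counterexample, with any
prescribed $p$-part $p^n > 1$ of the degree.

\begin{thm}\label{MainII}
Let $p$ be a prime, $E$ a non-cyclic finite $p$-group and $n \geq 1$ an
integer. Let $\zeta$ be a primitive complex $p$th root of unity. Then there
are a finite solvable group~$G$, a Sylow $p$-subgroup $P$ of~$G$ and a
character $\chi \in \Irr(G)$ with the following properties.

{\rm (a)} We have $N_G(P) = P$, $O_{p'}(G) = 1$ and $P/O_p(G) \cong E$.

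{\rm (b)} The Fitting length of $G$ equals~$3$. If $p$ is odd, so is~$|G|$.

{\rm (c)} The $p$-part of $\chi(1)$ equals $p^n$.

{\rm (d)} For every $x \in P$, the number $\chi(x)/p^n$ lies in $\Z[\zeta]$
and is congruent to~$1$ modulo $1 - \zeta$. In particular,
$\chi \in \Nv(G,P)$. \hfill$\square$
\end{thm}

Theorem~\ref{MainII} follows from Propositions~\ref{GroupProp}
and~\ref{CharacterProp}.

\begin{cor}\label{MainCor}
For every prime $p$ and every real number $t$, there is a solvable group $G$
of Fitting length~$3$, of odd order if $p$ is odd, whose Carter subgroups~$C$
are Sylow $p$-subgroups and satisfy
$$|\Nv(G,C)| > t\,|C:C'|.$$
In particular, an irreducible character without zeros on a Carter subgroup
need not be a head character. \hfill$\square$
\end{cor}

The proof is at the end of Section~\ref{sec:Synthesis}.

Let us place these statements among the known results on zeros. By Burnside's
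theorem, a non-linear irreducible character has a zero. Malle, Navarro and
Olsson~\cite{MNO00} showed that it has a zero of prime power order, but the
prime cannot in general be prescribed among the divisors of the degree.
Dolfi, Pacifici, Sanus and Spiga~\cite{DPSS09} proved that $P$ is normal if
$\Nv(G,P) = \Irr(G)$. Theorem~\ref{MainI} extends Burnside's theorem for
$p$-groups, and its proof rests on his averaging argument, applied to a coset.

For Theorem~\ref{MainII} we induce a character of an extraspecial group to a
subgroup of a wreath product. The subgroup is cut out by multilinear forms.
This ensures that each character value on~$P$ is $p^n$ times a sum of $p$th
roots of unity whose number of terms is congruent to~$1$ modulo~$p$, and such
a sum cannot vanish. The congruence comes from counting points on projective
hyperplanes, the simplest instance of the Chevalley--Warning theorem.

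\begin{rem}\label{IntroRem}
(a) If $G$ has Fitting length at most~$2$, then $G/O_{p',p}(G)$ is a
$p'$-group, and Theorem~\ref{MainI} applies. So the Fitting length in
Theorem~\ref{MainII}(b) cannot be lowered.

(b) Without solvability there are easy examples with
$\Nv(G,P) \neq \Irr_{p'}(G)$. The Sylow $2$-subgroups of $\PSL_2(23)$ are
self-normalizing, and this group has an irreducible character of degree~$22$
with value~$-2$ on all non-trivial $2$-elements.

(c) We do not address the opposite implication, namely whether a head
character can have a zero on a Carter subgroup which is not a Sylow subgroup.
\hfill$\square$
\end{rem}

\section{Preliminaries}\label{sec:Prelim}

Throughout, groups are finite, characters are complex, and $p$ is a prime.
The first lemma is well known.

\begin{lem}\label{CongruenceLem}
Let $\chi$ be a character of $G$ and let $x \in G$ be a $p$-element.

{\rm (a)} If $p \nmid \chi(1)$, then $\chi(x) \neq 0$.

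{\rm (b)} If $|\chi(x)| = 1$, then $p \nmid \chi(1)$.
\end{lem}
\begin{proof}
Let $\xi \neq 1$ be a root of unity of $p$-power order, this order being at
least the order of~$x$. The ideal $\mathfrak{p} := (1-\xi)\Z[\xi]$ of
$\Z[\xi]$ satisfies $\mathfrak{p} \cap \Z = p\Z$, and
$\chi(x) \equiv \chi(1) \pmod{\mathfrak{p}}$. This gives~(a). In~(b) we have
$\chi(x)\overline{\chi(x)} = 1$, so $\chi(x)$ is a unit of $\Z[\xi]$ and does
not lie in~$\mathfrak{p}$.
\end{proof}

Next come the coset versions of the theorems of Jordan on derangements and of
Burnside on zeros. These are also standard, but the proofs are short.

\begin{lem}\label{CosetLem}
Let $N \unlhd G$ with $G/N$ cyclic, and let $S$ be the set of all $g \in G$
such that $gN$ generates $G/N$.

{\rm (a)} Let $T \leq G$. If every element of $S$ fixes a point of $G/T$,
then every element of $S$ fixes exactly one point.

{\rm (b)} If $\chi \in \Irr(G)$ has no zero on $S$, then $|\chi(g)| = 1$ for
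all $g \in S$.
\end{lem}
\begin{proof}
Let $W$ be a $\mathbb{C}G$-module with character~$\psi$. The mean of $\psi$
over a coset $Ng$ is the trace of $g$ on the fixed space~$W^N$. The set $S$ is
a union of cosets of~$N$. So if $W^N$ is the trivial $\mathbb{C}G$-module of
dimension~$1$, the mean of $\psi$ over $S$ equals~$1$.

(a) The set $S$ is closed under conjugation, so $T$ contains an element
of~$S$, and $G = NT$. Hence $N$ is transitive on $G/T$, and the above applies
to the permutation module. The numbers of fixed points of the elements of $S$
are thus positive integers with mean~$1$.

(b) Let $W$ afford $\psi = \chi\overline{\chi}$. A linear character $\mu$ of
$G/N$ occurs in $W^N$ once if $\chi\mu = \chi$, and not at all otherwise. If
$\chi\mu = \chi$ and $g \in S$, then $\mu(g) = 1$ because $\chi(g) \neq 0$,
and so $\mu$ is trivial. Therefore the positive real numbers $|\chi(g)|^2$,
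$g \in S$, have mean~$1$.

For every integer $j$ prime to $|G|$, the map $g \mapsto g^j$ permutes~$S$.
Hence $\prod_{g \in S} |\chi(g)|^2$ is a positive algebraic integer fixed by
all Galois automorphisms, so it is at least~$1$. By the inequality between the
arithmetic and geometric means, all factors equal~$1$.
\end{proof}

The last lemma provides the building block of our examples.

\begin{lem}\label{FieldLem}
Let $\F$ be the field with $p^p$ elements and $\varphi$ its Frobenius
automorphism $a \mapsto a^p$. Let $A \leq \F^\times$ be the subgroup of order
$s := 1 + p + \cdots + p^{p-1}$.

{\rm (a)} The integer $s$ is odd, and $s \equiv 1 \pmod{p}$.

{\rm (b)} If $p \nmid k$, then $1$ is the only element of $A$ fixed
by~$\varphi^k$.

{\rm (c)} If $\ell \colon \F \rightarrow \F_p$ is $\F_p$-linear, the number of
$a \in A$ with $\ell(a) = 0$ is congruent to~$1$ modulo~$p$.
\end{lem}
\begin{proof}
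Part (a) is immediate. As $s \equiv p \equiv 1 \pmod{p-1}$, we have
$\F^\times = \F_p^\times \times A$. For $p \nmid k$, the fixed field of
$\varphi^k$ is~$\F_p$, which gives~(b). Moreover, $A$ contains exactly one
generator of each one-dimensional $\F_p$-subspace of~$\F$. The kernel of
$\ell$ has dimension $e \geq p - 1 \geq 1$, and so it contains
$1 + p + \cdots + p^{e-1}$ elements of~$A$. This is~(c).
\end{proof}

\section{Analysis}\label{sec:Analysis}

This section contains the proof of Theorem~\ref{MainI}. The point is that its
hypotheses yield a whole coset consisting of $p$-elements
modulo~$O_{p'}(G)$.

\subsection{The configuration}

\begin{notn}\label{HypoI}
(i) Let $P$ be a Sylow $p$-subgroup of $G$ with $N_G(P) = P$.

(ii) Put $K := O_{p'}(G)$ and $L := O_{p',p}(G)$, and assume that $PL/L$ is
cyclic.

(iii) By the Frattini argument, $PL/L$ is self-normalizing in $G/L$. By
Burnside's transfer theorem, $G/L$ therefore has a normal $p$-complement,
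which we write as $N/L$. Then $G/N \cong PL/L$ is a cyclic $p$-group.

(iv) Let $S$ be the set of all $g \in G$ such that $gN$ generates $G/N$.
\hfill$\square$
\end{notn}

\begin{lem}\label{PElementsLem}
Let $g \in S$, with $p$-part $g_p$ and $p'$-part $g_{p'}$. Then $g_p \in S$
and $g_{p'} \in K$.
\end{lem}
\begin{proof}
As $G/N$ is a $p$-group, $g_{p'} \in N$, and so $g_p \in S$. After conjugation
we may assume that $g_p \in P$. Then $g_pL$ generates $PL/L$. Hence $g_{p'}L$
centralizes $PL/L$, and thus lies in this self-normalizing $p$-group. It
follows that $g_{p'} \in L$. Since $L/K$ is a $p$-group, $g_{p'} \in K$.
\end{proof}

\subsection{The characters without zeros}
We first dispose of~$K$, and then apply Lemma~\ref{CosetLem}(b).

\begin{lem}\label{KernelLem}
If $\chi \in \Nv(G,P)$, then $K$ lies in the kernel of~$\chi$.
\end{lem}
\begin{proof}
Let $\vartheta \in \Irr(K)$ lie below~$\chi$, and let $T$ be its inertia group
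in~$G$. Then $\chi$ is induced from~$T$. Since $\chi$ vanishes on no
$p$-element, every $p$-element of $G$ fixes a point of $G/T$. The group $K$
acts trivially on $G/T$, so by Lemma~\ref{PElementsLem}, every element of $S$
fixes a point. By Lemma~\ref{CosetLem}(a), it fixes exactly one. As $S$
contains a $p$-element, $|G:T| \equiv 1 \pmod{p}$.

Replacing $\vartheta$ by a conjugate, we may thus assume that $\vartheta$ is
$P$-invariant. By the Glauberman correspondence
\cite[Theorem~$13.1$]{Isa76}, the $P$-invariant irreducible characters of $K$
are in bijection with $\Irr(C_K(P))$. Now $C_K(P) \leq K \cap N_G(P) = 1$, and
so $\vartheta$ is trivial.
\end{proof}

\begin{prop}\label{CyclicProp}
In the situation of {\rm Notation~\ref{HypoI}}, we have
$\Nv(G,P) = \Irr_{p'}(G)$.
\end{prop}
\begin{proof}
One inclusion is Lemma~\ref{CongruenceLem}(a). Let $\chi \in \Nv(G,P)$. By
Lemmas~\ref{PElementsLem} and~\ref{KernelLem}, we have
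$\chi(g) = \chi(g_p) \neq 0$ for all $g \in S$. Lemma~\ref{CosetLem}(b) shows
that $\chi$ has absolute value~$1$ on~$S$. Applying
Lemma~\ref{CongruenceLem}(b) to a $p$-element of~$S$, we obtain
$p \nmid \chi(1)$.
\end{proof}

\section{Synthesis}\label{sec:Synthesis}

We now construct the groups and characters of Theorem~\ref{MainII}. Fix a
prime~$p$, a non-cyclic $p$-group~$E$ and an integer $n \geq 1$, and let $\F$,
$\varphi$, $A$ and $s$ be as in Lemma~\ref{FieldLem}. The symbols $G$ and $P$
are redefined below.

\subsection{The acting group}

\begin{notn}\label{HypoII}
(i) As $E$ is not cyclic, it has a quotient isomorphic to $C_p \times C_p$,
and this quotient is the union of its $p+1$ subgroups of order~$p$. Hence
there are epimorphisms
$\varepsilon_0, \ldots, \varepsilon_p \colon E \rightarrow \Z/p\Z$ whose
kernels cover~$E$.

(ii) Put $B := A^{p+1}$, and let $y \in E$ act on $B$ by
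$${}^y(a_0, \ldots, a_p) :=
\bigl(\varphi^{\varepsilon_0(y)}(a_0), \ldots, \varphi^{\varepsilon_p(y)}(a_p)\bigr).$$

(iii) Let $\cC$ be the $\F_p$-vector space of those functions
$B \rightarrow \F_p$ which are restrictions of $\F_p$-multilinear maps
$\F^{p+1} \rightarrow \F_p$.

(iv) Let $B_*$ be the group of all functions $\beta \colon E \rightarrow A$
with $\prod_{y \in E} \beta(y) = 1$, on which $E$ acts by left translation.

(v) Put $V := B^{2n} \times B_*$, with $E$ acting on each factor, and
$H := V \rtimes E$. For $v \in V$ and $1 \leq j \leq 2n$, write $v_j \in B$
for the $j$th component of~$v$.

(vi) Let $H$ act on the set $V$ by $(vy) \cdot u := v\,{}^yu$. This action is
transitive, and $E$ is the stabilizer of $1 \in V$.
\hfill$\square$
\end{notn}

The factor $B_*$ only serves to make the action of $E$ faithful.

\begin{lem}\label{ActingLem}
{\rm (a)} The order of $V$ is odd and congruent to~$1$ modulo~$p$.

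{\rm (b)} We have $C_V(E) = 1$, and $E$ acts faithfully on~$V$.

{\rm (c)} For every $y \in E$ we have $|C_{B_*}(y)| \equiv 1 \pmod{p}$.
\end{lem}
\begin{proof}
The orders of $B$ and $B_*$ are powers of~$s$. By Lemma~\ref{FieldLem}(a) this
gives~(a), and also~(c), since $y$ is a $p$-element.

Each $\varepsilon_i$ is surjective, so $C_B(E) = 1$ by
Lemma~\ref{FieldLem}(b). As $|E|$ is prime to~$s$, the group of all functions
$E \rightarrow A$ is the direct product of $B_*$ and the group of constant
functions. The group $E$ acts faithfully on all functions, and it fixes
exactly the constant ones. So $E$ is faithful on $B_*$, and $C_{B_*}(E) = 1$.
\end{proof}

Part (c) of the next lemma is the heart of the construction, and it is the
place where we use that $E$ is not cyclic.

\begin{lem}\label{CodeLem}
{\rm (a)} If $c \in \cC$, $b \in B$ and $y \in E$, then the function
$u \mapsto c(b\,{}^yu)$ on $B$ lies in~$\cC$.

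{\rm (b)} For every $b \in B$ there is $c \in \cC$ with $c(b) \neq 0$.

{\rm (c)} For all $c \in \cC$ and $y \in E$ we have
$$|\{ b \in C_B(y) \mid c(b) = 0 \}| \equiv 1 \pmod{p}.$$
\end{lem}
\begin{proof}
(a) Multiplication by an element of $\F$ and the powers of $\varphi$ are
$\F_p$-linear.

(b) Write $b = (a_0, \ldots, a_p)$ and choose linear forms $\ell_i$ on $\F$
with $\ell_i(a_i) \neq 0$. Their product is a multilinear map as required.

(c) Put $I := \{ i \mid \varepsilon_i(y) = 0 \}$, which is non-empty by
Notation~\ref{HypoII}(i). By Lemma~\ref{FieldLem}(b), the group $C_B(y)$
consists of the tuples $(a_0, \ldots, a_p)$ with $a_i = 1$ for all
$i \notin I$. Fix $i_0 \in I$. There are $s^{|I|-1}$ choices for the entries
$a_i$ with $i \neq i_0$. For each of them, $c$ is given by a linear form
in~$a_{i_0}$, whose number of zeros in $A$ is congruent to~$1$ modulo~$p$ by
Lemma~\ref{FieldLem}(c). As $s \equiv 1 \pmod{p}$, the assertion follows.
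\end{proof}

\subsection{The group}

\begin{notn}\label{HypoIII}
(i) Let $X$ be an extraspecial group of order $p^{1+2n}$, and put $Z := Z(X)$.
Choose homomorphisms $\pi_1, \ldots, \pi_{2n} \colon X \rightarrow \F_p$ which
together induce an isomorphism $X/Z \rightarrow \F_p^{2n}$.

(ii) Let $X^V$ be the group of all functions $V \rightarrow X$. The group $H$
acts on it by $({}^hf)(u) := f(h^{-1} \cdot u)$.

(iii) Let $M$ be the set of those $f \in X^V$ for which there are
$c_1, \ldots, c_{2n} \in \cC$ with
\begin{equation}\label{DefM}
\pi_j(f(v)) = c_j(v_j) \quad \text{for all } v \in V \text{ and } 1 \leq j \leq 2n.
\end{equation}
Since $\cC$ is a vector space, $M$ is a subgroup of~$X^V$. It contains $Z^V$,
and it is $H$-invariant by Lemma~\ref{CodeLem}(a).

(iv) Put $G := M \rtimes H$ and $P := M \rtimes E$.
\hfill$\square$
\end{notn}

\begin{prop}\label{GroupProp}
The group $G$ is solvable, $P$ is a Sylow $p$-subgroup of~$G$, and
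$O_p(G) = M$. Statements {\rm (a)} and {\rm (b)} of
{\rm Theorem~\ref{MainII}} hold.
\end{prop}
\begin{proof}
The factors of the normal series $1 < M < MV < G$ are the $p$-group~$M$, the
abelian group $V$ and the $p$-group~$E$. So $G$ is solvable of Fitting length
at most~$3$. By Lemma~\ref{ActingLem}(a), $P$ is a Sylow $p$-subgroup, and
$|G|$ is odd if $p$ is.

If $v \in V$ normalizes~$E$, then $[v,E] \leq V \cap E = 1$, so $v = 1$ by
Lemma~\ref{ActingLem}(b). Hence $N_H(E) = E$, and thus $N_G(P) = P$.

The group $O_p(H)$ lies in $E$ and centralizes~$V$, so it is trivial by
Lemma~\ref{ActingLem}(b). Thus $O_p(G) = M$ and $P/O_p(G) \cong E$. By the same
lemma, $H$ permutes the set $V$ faithfully. As $Z^V$ is central in~$M$, this
gives $C_G(Z^V) = M$. Now $O_{p'}(G)$ centralizes~$M$, so it lies in $M$ and
is trivial. In particular, $M$ is the Fitting subgroup of~$G$. Finally,
$G/M \cong H$ is not nilpotent, since $E$ acts non-trivially on~$V$. The
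Fitting length of $G$ is therefore~$3$.
\end{proof}

\subsection{The character}

\begin{notn}\label{HypoIV}
(i) Let $\lambda$ be a faithful linear character of~$Z$; its values are powers
of~$\zeta$. Let $\theta \in \Irr(X)$ be the character above~$\lambda$. Thus
$\theta(z) = p^n\lambda(z)$ for $z \in Z$, and $\theta$ vanishes on
$X \setminus Z$.

(ii) For $v \in V$, let $\ev_v \colon M \rightarrow X$ be the homomorphism
$f \mapsto f(v)$, and put $\theta_v := \theta \circ \ev_v$.

(iii) As $E$ fixes $1 \in V$, the map $fy \mapsto f(1)$, for $f \in M$ and
$y \in E$, is a homomorphism $P \rightarrow X$. Let $\psi$ be its composition
with~$\theta$, and let $\chi := \psi^G$ be the induced character.
\hfill$\square$
\end{notn}

\begin{lem}\label{IrreducibleLem}
The character $\chi$ is irreducible of degree $p^n|V|$.
\end{lem}
\begin{proof}
We first check that $\ev_v$ is surjective for each $v \in V$. Let $x \in X$.
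By Lemma~\ref{CodeLem}(b), there are $c_j \in \cC$ with $c_j(v_j) = \pi_j(x)$
for $1 \leq j \leq 2n$. For each $u \in V$ choose $f(u) \in X$ with
$\pi_j(f(u)) = c_j(u_j)$ for all~$j$, taking $f(v) = x$. Then $f \in M$ and
$\ev_v(f) = x$.

Hence the $\theta_v$ are irreducible characters of~$M$. They are pairwise
distinct, because their restrictions to $Z^V$ are multiples of the distinct
linear characters $f \mapsto \lambda(f(v))$. The group $H$ permutes them as it
permutes the set~$V$. So the inertia group of $\theta_1$ in $G$ is~$P$. Since
$\psi$ extends~$\theta_1$, the Clifford correspondence
\cite[Theorem~$6.11$]{Isa76} shows that $\psi^G$ is irreducible. Its degree is
$\theta(1)|G:P| = p^n|V|$.
\end{proof}

\begin{prop}\label{CharacterProp}
Statements {\rm (c)} and {\rm (d)} of {\rm Theorem~\ref{MainII}} hold
for~$\chi$.
\end{prop}
\begin{proof}
Statement (c) follows from Lemmas~\ref{IrreducibleLem}
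and~\ref{ActingLem}(a).

Let $x = fy \in P$ with $f \in M$ and $y \in E$, and let
$c_1, \ldots, c_{2n} \in \cC$ satisfy~(\ref{DefM}) for~$f$. The subgroup $V$
is a transversal for $P$ in~$G$. For $v \in V$ we have
$$v^{-1}xv = ({}^{v^{-1}}\!f)\,(v^{-1}\,{}^yv)\,y.$$
This element lies in $P$ if and only if $v \in C_V(y)$. In that case, the
value of $\psi$ on it is $\theta(({}^{v^{-1}}\!f)(1)) = \theta(f(v))$.
Therefore
\begin{equation}\label{ValueEq}
\chi(x) = \sum_{v \in C_V(y)} \theta(f(v)) = p^n \sum_{v \in \Sigma} \lambda(f(v)),
\end{equation}
where $\Sigma := \{ v \in C_V(y) \mid f(v) \in Z \}$.

By~(\ref{DefM}), we have $f(v) \in Z$ if and only if $c_j(v_j) = 0$ for
all~$j$. As $C_V(y) = C_B(y)^{2n} \times C_{B_*}(y)$, we get
$$|\Sigma| = |C_{B_*}(y)| \prod_{j=1}^{2n} |\{ b \in C_B(y) \mid c_j(b) = 0 \}|.$$
By Lemmas~\ref{ActingLem}(c) and~\ref{CodeLem}(c), each factor is congruent
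to~$1$ modulo~$p$. Each summand $\lambda(f(v))$ in~(\ref{ValueEq}) is a power
of~$\zeta$, hence congruent to~$1$ modulo $1-\zeta$, and $1 - \zeta$
divides~$p$ in $\Z[\zeta]$. Thus
$$\chi(x)/p^n \equiv |\Sigma| \equiv 1 \pmod{1-\zeta}.$$
Since $1 - \zeta$ is not a unit of $\Z[\zeta]$, we conclude that
$\chi(x) \neq 0$.
\end{proof}

This completes the proof of Theorem~\ref{MainII}.

\begin{proof}[Proof of {\rm Corollary~\ref{MainCor}}]
Let $G$, $P$ and $\chi$ be as in Theorem~\ref{MainII}. Wolf's
theorem~\cite{Wol78} states that $|\Irr_{p'}(G)| = |\Irr_{p'}(N_G(P))|$ for
solvable~$G$, and here the right hand side equals $|P:P'|$. By
Lemma~\ref{CongruenceLem}(a), the set $\Nv(G,P)$ contains $\Irr_{p'}(G)$. It
also contains~$\chi$, whose degree is divisible by~$p$. Hence
$\rho := |\Nv(G,P)|/|P:P'| > 1$.

The direct power $G^m$ has Fitting length~$3$, and $P^m$ is a
self-normalizing Sylow $p$-subgroup, hence a Carter subgroup, of~$G^m$. A
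product $\chi_1 \times \cdots \times \chi_m$ of irreducible characters has no
zero on $P^m$ if and only if no $\chi_i$ has a zero on~$P$. Thus
$$|\Nv(G^m,P^m)| = \rho^m\,|P^m:(P^m)'|,$$
and $\rho^m > t$ for large~$m$. The last assertion follows because there are
exactly $|C:C'|$ head characters~\cite{Isa22}.
\end{proof}

\section{Glossary}\label{sec:Glossary}

\noindent\textbf{General notation}:
\begin{enumerate}[label=$\bullet$, leftmargin=5mm]
\item $p$ is a prime and $\zeta$ a primitive complex $p$th root of unity;
\item $\Irr_{p'}(G)$ is the set of irreducible characters of $G$ of degree
      prime to~$p$;
\item $\Nv(G,U)$ is the set of irreducible characters of $G$ without zeros
      on~$U$;
\item $O_{p',p}(G)$ is the preimage in $G$ of $O_p(G/O_{p'}(G))$.
\end{enumerate}
\smallskip

\noindent\textbf{The cyclic case (Section~\ref{sec:Analysis})}:
\begin{enumerate}[label=$\bullet$, leftmargin=5mm]
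\item $K = O_{p'}(G)$, $L = O_{p',p}(G)$, and $N/L$ is the normal
      $p$-complement of $G/L$;
\item $S$ is the set of elements of $G$ which generate $G$ modulo~$N$.
\end{enumerate}
\smallskip

\noindent\textbf{The examples (Section~\ref{sec:Synthesis})}:
\begin{enumerate}[label=$\bullet$, leftmargin=5mm]
\item $\F$ is the field of order $p^p$, and $A \leq \F^\times$ has order
      $s = (p^p-1)/(p-1)$;
\item $E$ is a non-cyclic $p$-group acting on $B = A^{p+1}$ and on~$B_*$;
\item $\cC$ is the space of multilinear forms, regarded as functions on~$B$;
\item $V = B^{2n} \times B_*$ and $H = V \rtimes E$;
\item $X$ is extraspecial of order $p^{1+2n}$, with center~$Z$, and
      $\theta \in \Irr(X)$ has degree~$p^n$;
\item $M \leq X^V$ is defined by~(\ref{DefM}), $G = M \rtimes H$ and
      $P = M \rtimes E$;
\item $\chi$ is induced from the character $fy \mapsto \theta(f(1))$ of~$P$.
\end{enumerate}

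\end{document}
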